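\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,tikz-cd}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\bA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\bV{\mathbb{V}}
\newcommand\bX{\mathbb{X}}
\newcommand\bY{\mathbb{Y}}
\newcommand\cA{\mathcal{A}}
\newcommand\cS{\mathcal{S}}
\newcommand\sP{\mathscr{P}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\ONE{\mathbf{1}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Mp{Mp}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Nrd{Nrd}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ad{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
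\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{complete}{Completeness Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\title{Torus periods with the same $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Waldspurger's formula, two torus periods with the same $L$-function have closely related absolute values. Chan proved an identity between the periods themselves when both automorphic forms and both tori come from one quadratic extension. We prove such an identity for two arbitrary quadratic extensions of a number field, and show that it is nontrivial exactly when the central value is nonzero. We then show that these identities are complete: any two periods of cusp forms along nonsplit tori that have the same $L$-function are connected by at most two of them. At most ten periods share an $L$-function, and both bounds are attained.
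\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field with adele ring $\bA$, let $B$ be a quaternion algebra over $F$, and let $E\subset B$ be a quadratic field. Let $\pi$ be a cuspidal representation of $\GL_2(\bA)$ with Jacquet--Langlands transfer $\pi^B$, and let $\Omega$ be a Hecke character of $E$ with $\omega_\pi\cdot\Omega|_{\bA^\times}=1$. Waldspurger \cite{W85} related the squared absolute value of
\[
\sP(f,\Omega)=\int_{\bA^\times E^\times\backslash\bA_E^\times}f(t)\,\Omega(t)\,dt,\qquad f\in\pi^B,
\]
to $L(\pi_E\otimes\Omega,\frac12)$. By Tunnell \cite{T83} and Saito \cite{S93}, this functional is nonzero for at most one $B$. We call $D=(\pi,E,\Omega)$ a \emph{period datum} and write $L(D,s)=L(\pi_E\otimes\Omega,s)$. Twisting $\pi$ and $\Omega$ oppositely by a Hecke character of $F$ does not change the period. Neither does conjugating $\Omega$ together with the embedding of $E$. We call data related in these ways \emph{equivalent}.

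When two inequivalent data have the same $L$-function, one would like an identity between the periods themselves. Chan \cite{Ch20} found one for the pair
\[
(\pi_{\chi_1},E,\chi_2),\qquad(\pi_{\chi_2},E,\chi_1),
\]
where $\chi_1,\chi_2$ are Hecke characters of the same field $E$ and $\pi_\chi$ denotes automorphic induction. Cai, Fan and Jiang \cite{CFJ} later compared torus periods with triple product periods of CM forms, and Lee \cite{Lee} studied $p$-adic families of theta lifts to definite $\mathrm U(2)$ and their torus periods. Each of these works uses one quadratic field. Here we determine all pairs of period data with the same $L$-function, and we account for every pair by identities of periods.

The first step is to allow two fields $E_k=F(\sqrt{u_k})$, $k=1,2$, with quadratic characters $\eta_k$. Simply exchanging a character $\chi_1$ of $E_1$ with a character $\chi_2$ of $E_2$ does not work. The two central character conditions would be $\chi_1\chi_2\eta_1=1$ and $\chi_1\chi_2\eta_2=1$ on $\bA^\times$, and these force $E_1\cong E_2$. To correct this, put $K=E_1\otimes_FE_2$ and $N_k=\Nm_{K/E_k}$. We say that Hecke characters $\alpha_1$ of $E_1$ and $\alpha_2$ of $E_2$ form a \emph{linking pair} if
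\begin{equation}\label{e:link}
\alpha_1\circ N_1=\alpha_2\circ N_2,\qquad \alpha_1|_{\bA^\times}\cdot\eta_1=\alpha_2|_{\bA^\times}\cdot\eta_2.
\end{equation}
Linking pairs of finite order always exist (Lemma \ref{l:link}). For distinct fields they express the phenomenon, going back to Hecke, of a theta series that comes from several quadratic fields. Now consider
\begin{equation}\label{e:adjacent}
D_1=(\pi_{\chi_1},E_2,\chi_2\alpha_2),\qquad D_2=(\pi_{\chi_2},E_1,\chi_1\alpha_1),
\end{equation}
with both $\pi_{\chi_k}$ cuspidal. Their central character conditions coincide, both being
\begin{equation}\label{e:ccc}
\chi_1\chi_2\alpha_2\eta_1=1\quad\text{on }\bA^\times,
\end{equation}
and $L(D_1,s)=L(D_2,s)$. We call two data \emph{adjacent} if, up to equivalence, they have the form \eqref{e:adjacent}.

For $a,b\in F$ with $J=a^2u_1-b^2u_2\neq0$, let $B_1$ and $B_2$ be the quaternion algebras
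\[
B_1=(u_2,J)_F,\qquad B_2=(u_1,-J)_F.
\]
Their ramification differs exactly at the places where $(u_1,u_2)_v=-1$. To an additive character $\psi$ and a Schwartz function $\varphi$ on $\bA^2$ we attach an explicit theta lift $f_k$ on $B_{k,\bA}^\times$, given by \eqref{e:lift}. The only Hecke character on which $f_k$ depends is $\chi_k$.

\begin{main}[Theorem \ref{t:main}]
Let $E_1,E_2$ be any quadratic field extensions of $F$, and let $D_1,D_2$ be period data as in \eqref{e:adjacent}.
\begin{enumerate}
\item For all $a,b,\psi,\varphi$ we have $f_k\in\pi_{\chi_k}^{B_k}$ and
\[
\sP(f_1,\chi_2\alpha_2)=\sP(f_2,\chi_1\alpha_1).
\]
\item The two sides are nonzero for some $a,b,\psi,\varphi$ if and only if $L(D_1,\frac12)\neq0$.
\item Fix $a,b$ for which they are not identically zero. As $\psi$ and $\varphi$ vary, the $\bA_{E_2}^\times$-translates of the forms $f_1$ span $\pi_{\chi_1}^{B_1}$ if $E_1\not\cong E_2$. If $E_1\cong E_2$, they span it modulo forms that vanish on $\bA_{E_2}^\times$. The same holds with the indices exchanged.
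\end{enumerate}
\end{main}

Chan's theorem is, up to normalizations, the case $E_1=E_2$, $\alpha_1=\alpha_2=1$ of (a). Part (c) says that the identity describes the period of every vector. Our second result says that no further identities are needed.

\begin{complete}[Theorems \ref{t:complete} and \ref{t:ten}]
Let $D,D'$ be period data whose $L$-functions have the same Euler factor at almost all places of $F$. Then $D$ and $D'$ are equivalent, or adjacent, or both adjacent to a third datum. At most ten equivalence classes share an $L$-function.

Over every number field there are infinitely many $L$-functions, nonzero at $\frac12$, that are shared by exactly ten classes whose adjacency graph is the Petersen graph. In particular, two steps can be necessary.
\end{complete}

For a concrete case, let $E_1=\QQ(\sqrt5)$ and $E_2=\QQ(\sqrt{-7})$, and let $\chi_2$ be the Hecke character of the elliptic curve $X_0(49)$. The Main Theorem then gives a nonzero identity between periods of two different kinds. On one side are integrals over closed geodesics of a form in the automorphic representation of $X_0(49)$. On the other are CM values of a form in the transfer of a weight one newform to the indefinite quaternion algebra of discriminant $35$.

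We build on several earlier ideas. The use of a seesaw whose large members are two quaternion algebras is Chan's. Borade, Franzel, Girsch, Yao, Yu and Zelingher \cite{BFG} used a seesaw to reduce torus periods of Weil representations of unitary groups to theta integrals for $\mathrm U(1)$. We carry out such a reduction for two different similitude groups and arrive at the same integral, and (b) then follows from known results on that integral. Viewing a quaternion algebra that contains two quadratic fields as a line over their tensor product is familiar from the theory of singular moduli \cite{GZ85,HY}. We do not treat split tori or Eisenstein series, whose periods are classical zeta integrals.

\subsection{Outline}
Sections \ref{s:def} and \ref{s:weil} fix notation and recall what we need about Weil representations. Section \ref{s:pair} realizes $B_1$ and $B_2$ inside $\End_F(K)$. In Section \ref{s:split} we normalize and compare the splittings. This is done at split places only, so no cocycles have to be computed. The Main Theorem is proved in Section \ref{s:theta}. In Section \ref{s:complete} we describe the data with a given $L$-function by planes in a five-dimensional representation of the Weil group, in such a way that orthogonal planes give adjacent data. Section \ref{s:ex} contains the examples.

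\section{Definitions}\label{s:def}

Hecke characters and cuspidal representations are unitary, and we identify Hecke characters with characters of Weil groups. For a quadratic field extension $E/F$ we write $\eta_E$ for its character, $t\mapsto\bar t$ for its conjugation, $E^1$ for its norm one torus, and $\chi^c(t)=\chi(\bar t)$. The compact groups
\[
[E^\times]=\bA^\times E^\times\backslash\bA_E^\times,\qquad[E^1]=E^1\backslash\bA_E^1
\]
have volume $1$. The representation $\pi_\chi$ has central character $\chi|_{\bA^\times}\eta_E$. It is cuspidal exactly when $\chi$ is nontrivial on $\bA_E^1$, and is then called \emph{dihedral}. By $\pi^B$ we mean the space of smooth vectors of the Jacquet--Langlands transfer, or $0$ if there is no transfer.

\begin{lemma}\label{l:rigid}
Let $M$ be a finite Galois extension of $F$, or a product of copies of one. A Hecke character $\nu$ of $M$ is trivial if it is trivial on $M_v^\times$ for almost all places $v$ of $F$ that split completely in $M$.
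\end{lemma}

\begin{proof}
We may assume that $M$ is a field. Almost all other primes of $M$ have residue degree at least $2$, so $L(\nu,s)$ has a pole at $s=1$.
\end{proof}

We use Tate's theorem \cite[\S6]{Se77} that every continuous homomorphism $\mathrm{Gal}(\overline F/F)\to\PGL_2(\CC)$ lifts to a continuous homomorphism to $\GL_2(\CC)$.

\begin{lemma}\label{l:link}
There is a linking pair of finite order. If $E_1\not\cong E_2$, it can be chosen so that $\Ind\alpha_1\cong\Ind\alpha_2$ is irreducible.
\end{lemma}

\begin{proof}
If $E_1\cong E_2$, take $\alpha_1=\alpha_2=1$. Otherwise embed $\mathrm{Gal}(K/F)$ in $\PGL_2(\CC)$ and choose a lift $r$. It is irreducible, and its restriction to $E_k$ is reducible, so $r=\Ind\alpha_k$ for some $\alpha_k$. The restriction of $r$ to $K$ is scalar, which gives the first equation of \eqref{e:link}. Both sides of the second equation equal $\det r$.
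\end{proof}

Write $E_k=F(\bi_k)$ with $\bi_k^2=u_k$. Let $\sigma_k$ be the automorphism of $K$ that negates $\bi_k$ and fixes the other generator. Put $\bar x=\sigma_1\sigma_2(x)$, with fixed algebra $K_0=F[\bi_1\bi_2]$. Then $N_1x=x\sigma_2(x)$ and $N_2x=x\sigma_1(x)$. Either $K/K_0$ is a quadratic field extension, or it is a product of two copies of $E_1/F$. In both cases $[K^1]$ is compact, where $K^1=\{x:x\bar x=1\}$, and we give it volume $1$.

To the data \eqref{e:adjacent} we attach the Hecke character
\begin{equation}\label{e:mu}
\mu=(\chi_1\circ N_1)\cdot(\chi_2\alpha_2\circ N_2)=(\chi_1\alpha_1\circ N_1)\cdot(\chi_2\circ N_2)
\end{equation}
of $K$. Mackey's formula gives $L(D_1,s)=L(\mu,s)=L(D_2,s)$. Both $N_k$ restrict to $\Nm_{K_0/F}$ on $K_0$. Hence, by \eqref{e:ccc}, the restriction of $\mu$ to $\bA_{K_0}^\times$ is $\eta_1\circ\Nm_{K_0/F}=\eta_{K/K_0}$.

\section{Weil representations}\label{s:weil}

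\subsection{Splittings}
Let $\bV$ be a symplectic space over $F$, and let $\psi$ be a nontrivial character of $F\backslash\bA$. Let $\cS_\psi$ be the smooth irreducible representation of the adelic Heisenberg group of $\bV$ with central character $\psi$. A polarization $\bV=\bX\oplus\bY$ realizes it on $\cS(\bX(\bA))$. Up to a scalar,
\[
\Theta(\varphi)=\sum_{x\in\bX(F)}\varphi(x)
\]
is the only continuous functional invariant under the rational Heisenberg group. The unitary operators that implement the elements of $\Sp(\bV)(\bA)$ form a central extension $\Mp(\bV)$ of that group by $\CC^1$.

A \emph{splitting} of a homomorphism $G\to\Sp(\bV)$ is a continuous lift $\omega\colon G(\bA)\to\Mp(\bV)$ that is a homomorphism. It is \emph{automorphic} if $\Theta\circ\omega(\gamma)=\Theta$ for all $\gamma\in G(F)$. Two automorphic splittings differ by a character of $G(\bA)$ that is trivial on $G(F)$.

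Let $v$ be finite, and let $g\in\Sp(\bV_v)$ preserve both members of a polarization $\bV_v=X\oplus Y$. In the model $\cS(X)$, the element $g$ has the lift
\[
m(g)\varphi(x)=|\det(g|_X)|^{-1/2}\varphi(g^{-1}x).
\]

\begin{lemma}\label{l:fourier}
Suppose that $\bV_v$ is an orthogonal sum of polarized spaces $X_j\oplus Y_j$, and that $g$ preserves every $X_j$ and $Y_j$. Then the lift $m(g)$ attached to $(\bigoplus X_j,\bigoplus Y_j)$ does not change when some $X_j$ is exchanged with $Y_j$.
\end{lemma}

\begin{proof}
The two models are related by the Fourier transform in the variable $X_j$. A change of variables shows that it intertwines the two operators.
\end{proof}

\subsection{Unitary groups}
Let $L/L_0$ be a quadratic extension of number fields containing $F$. Suppose that $L$ acts on $\bV$ so that the adjoint of $y$ is $\bar y$. The centralizer $U$ of $L$ in $\Sp(\bV)$ is a unitary group. If $L_v\cong L_{0,v}\times L_{0,v}$, the two idempotents give a polarization $\bV_v=\bV_v^+\oplus\bV_v^-$ preserved by $U(F_v)$, and we use it to define $m$ on $U(F_v)$.

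\begin{theorem}[{\cite[\S3.1]{GR91}, \cite[Theorem 3.1]{K94}, \cite[\S1]{HKS96}}]\label{t:kudla}
A Hecke character $\xi$ of $L$ that restricts to $\eta_{L/L_0}$ determines an automorphic splitting $\omega_\xi$ of $U$. If $v$ is finite and $L_v\cong L_{0,v}\times L_{0,v}$, then
\begin{equation}\label{e:kudla}
\omega_\xi(g)=\xi_v(y)\,m(g)\qquad\text{for $g\in U(F_v)$ with $\det\nolimits_Lg=y/\bar y$.}
\end{equation}
\end{theorem}

To fix conventions, we recall why \eqref{e:kudla} holds. The splitting is restricted from the quasi-split unitary group of the doubled space. There the Siegel Levi subgroup acts in its Schr\"odinger model by $\xi\circ\det$ times the unitary substitution operator. (Some authors use $\xi^{-1}$ here, which does not affect Theorem \ref{t:yang} below.) At $v$ the doubled group is a general linear group, so the splitting differs from $m$ by a character of the determinant. Evaluating on the diagonal torus of the Levi subgroup and using Lemma \ref{l:fourier} gives \eqref{e:kudla}.

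Now let $\bV=L$ with the form $\Tr_{L/F}(\delta x\bar y)$, where $\delta\in L^\times$ and $\bar\delta=-\delta$. Then $U=L^1$, and we put
\[
Z(\varphi,\xi)=\int_{[L^1]}\Theta(\omega_\xi(t)\varphi)\,dt.
\]
The next result is due to Rogawski \cite{Ro92}, Yang \cite{Y97} and Yamana \cite{Y14}. In this form it is the case $n=1$, with trivial characters, of \cite[Theorem 1.5]{BFG}.

\begin{theorem}\label{t:yang}
For any $\psi$, we have $L(\xi,\frac12)\neq0$ if and only if $Z(\varphi,\xi)\neq0$ for some $\delta$ and $\varphi$.
\end{theorem}

By taking tensor products, both theorems extend to finite products of quadratic field extensions. In particular they apply to $K/K_0$.

\section{A pair of quaternion algebras}\label{s:pair}

The elements $\delta\in K^\times$ with $\bar\delta=-\delta$ are exactly
\[
\delta=a\bi_1+b\bi_2,\qquad J=a^2u_1-b^2u_2\neq0,
\]
and $N_1\delta=J=-N_2\delta$. Fix such a $\delta$. From now on $\bV=K$, with the symplectic form $\langle x,y\rangle=\Tr_{K/F}(\delta x\bar y)$. We let $K$ act on $\bV$ by multiplication and define, inside $\End_F(\bV)$,
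\[
\bj_1(x)=\sigma_2(\delta x),\quad\bj_2(x)=\sigma_1(\delta x),\qquad B_1=E_2\oplus E_2\bj_1,\quad B_2=E_1\oplus E_1\bj_2.
\]

\begin{proposition}\label{p:pair}\mbox{}
\begin{enumerate}
\item We have $B_1\cong(u_2,J)_F$ and $B_2\cong(u_1,-J)_F$. In the Brauer group, $[B_1]+[B_2]=(u_1,u_2)$.
\item We have $E_k\otimes B_k=\End_{E_k}(\bV)$. In particular $E_k$ splits $B_k$. Each $g\in B_k^\times$ is a similitude of $\bV$ with factor $\Nrd g=\det_{E_k}g$.
\item Every quaternion algebra containing $E_1$ and $E_2$ is isomorphic to $B_1$ for some $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $\bj_1$ commutes with $\bi_1$, anticommutes with $\bi_2$, and has square $N_1\delta=J$. The symmetric statement holds for $\bj_2$. This identifies the two algebras. Since $u_1J=(au_1)^2-u_1u_2b^2$, we have $(u_1u_2,J)=(u_1u_2,u_1)$. Hence
\[
(u_2,J)+(u_1,-J)=(u_1u_2,u_1)+(u_1,-1)=(u_1,u_2).
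\]

The map $E_1\otimes B_1\to\End_{E_1}(\bV)$ is an isomorphism because its source is simple and the dimensions agree. Thus $\det_{E_1}=\Nrd$ on $B_1$. The form $\langle\bj_1x,y\rangle=J\Tr_{K/F}(x\sigma_1(y))$ is symmetric, so $\bj_1$ is skew-adjoint. So is $\bi_2$. The adjoint involution therefore restricts to the main involution of $B_1$. This proves (b) for $k=1$, and $k=2$ is symmetric.

For (c), choose a pure quaternion $x$ with $x^2=u_1$. After conjugating it we may assume $x\notin E_2$. Then $x=b\bi_2+\bj$, where $\bj\neq0$ anticommutes with $\bi_2$. As $E_2$ is a field, $\bj^2=u_1-b^2u_2$ is nonzero. Take $a=1$.
\end{proof}

If $\pi_{\chi_1}^B\neq0$, then $B$ contains $E_1$. So (c) covers every algebra on which the period of $D_1$ could be nonzero. Part (b) gives the seesaw
\[
\begin{tikzcd}
B_2^\times\ar[dash]{d}\ar[dash]{dr}&B_1^\times\ar[dash]{d}\ar[dash]{dl}\\
E_1^\times&E_2^\times
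\end{tikzcd}
\]
in which the vertical lines are inclusions and the groups on each diagonal commute. We put
\[
R_k=\{(t,g)\in E_k^\times\times B_k^\times:\Nm t=\Nrd g\},\qquad\iota_k\colon R_k\to\Sp(\bV),\quad(t,g)\mapsto\bar t^{-1}g.
\]

\section{Splittings for the similitude groups}\label{s:split}

\subsection{A canonical splitting}
Fix $k$ and drop it from the notation. Since $E$ splits $B$, norms from $E$ are positive at the real places where $B$ ramifies. By the Hasse--Schilling--Maass theorem on reduced norms, the projection $R\to E^\times$ is therefore surjective on both rational and adelic points. At a finite place split in $E$, we define $m$ using the polarization given by the idempotents of $E_v$.

\begin{proposition}\label{p:canonical}
There is a unique automorphic splitting $\omega$ of $\iota$ such that $\omega=m\circ\iota$ on $R(F_v)$ for every finite place $v$ split in $E$. It satisfies $\omega(z,z)=\eta_E(z)$ for $z\in\bA^\times$.
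\end{proposition}

\begin{proof}
Choose a Hecke character $\xi$ of $E$ restricting to $\eta_E$, and set
\[
\omega(t,g)=\xi(t)^{-1}\omega_\xi(\bar t^{-1}g).
\]
This is automorphic. Since $\det_E(\bar t^{-1}g)=t/\bar t$, equation \eqref{e:kudla} gives $\omega=m\circ\iota$ at the split places. Also $\omega(z,z)=\xi(z)^{-1}=\eta_E(z)$.

Two such splittings differ by a character $\nu$ of $R(\bA)$ that is trivial on $R(F)$ and on $R(F_v)$ for all finite split $v$. The algebra $B$ is split at these places. By strong approximation, $\nu$ is trivial on $B^1(\bA)$, the kernel of $R(\bA)\to\bA_E^\times$. Thus $\nu$ is a Hecke character of $E$, and it is trivial by Lemma \ref{l:rigid}.
\end{proof}

\subsection{Compatibility}
We now have splittings $\omega_1$ of $R_1$ and $\omega_2$ of $R_2$ acting on the same space $\cS_\psi$. The character $\mu$ of \eqref{e:mu} also gives a splitting $\omega_\mu$ of $K^1$.

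\begin{proposition}\label{p:compat}
For $x\in\bA_K^\times$,
\[
\mu(x)\,\omega_1(N_1x,N_2x)=\omega_\mu(x/\bar x)=\mu(x)\,\omega_2(N_2x,N_1x).
\]
\end{proposition}

\begin{proof}
We have $\overline{N_1x}=\sigma_1(x)\bar x$, so $\iota_1(N_1x,N_2x)=x/\bar x$. Likewise $\iota_2(N_2x,N_1x)=x/\bar x$. The three expressions are thus automorphic splittings of the same homomorphism, and they differ by Hecke characters of $K$. By Lemma \ref{l:rigid}, it suffices to compare them at the finite places $v$ that split completely in $K$.

At such a place $\bV_v=K_v$ is the sum of four eigenlines, which form two orthogonal hyperbolic planes. Each of the polarizations attached to $E_1/F$, $E_2/F$ and $K/K_0$ is obtained by choosing one line from each plane. By Lemma \ref{l:fourier} they give the same operator $m(x/\bar x)$. By Proposition \ref{p:canonical} and \eqref{e:kudla}, all three expressions equal $\mu_v(x)m(x/\bar x)$.
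\end{proof}

\section{Global theta lifts}\label{s:theta}

\subsection{Definition of the lifts}
We again drop $k$, and we follow the usual construction for similitude groups \cite{HK92,Ch20}. Consider the open normal subgroups
\[
B_\bA^+=\{g\in B_\bA^\times:\Nrd g\in\Nm\bA_E^\times\},\qquad B_\bA^0=\ker(\eta_E\circ\Nrd).
\]
The second has index $2$ in $B_\bA^\times$. By class field theory and the theorem on reduced norms, $B_\bA^0=B^\times B_\bA^+$. For a Hecke character $\chi$ of $E$, a vector $\varphi\in\cS_\psi$, and $(t,g)\in R(\bA)$, define
\begin{equation}\label{e:lift}
\theta_\varphi(\chi)(g)=\int_{[E^1]}\Theta(\omega(ht,g)\varphi)\,\chi(ht)\,dh.
\end{equation}
This depends only on $g\in B_\bA^+$. By Hasse's norm theorem it is left invariant under $B^\times\cap B_\bA^+$. We extend it to $B_\bA^0$ by left $B^\times$-invariance, and then to $B_\bA^\times$ by zero. As a theta integral over a compact quotient, it is smooth and of uniform moderate growth. Writing $g\cdot f$ for right translation, we have
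\begin{equation}\label{e:equiv}
g\cdot\theta_\varphi(\chi)=\chi(t)\,\theta_{\omega(t,g)\varphi}(\chi)\qquad\text{for }(t,g)\in R(\bA).
\end{equation}
In particular its central character is $\chi|_{\bA^\times}\eta_E$.

\subsection{Identification of the lifts}
The next statement is the analogue of part of \cite[Theorem 6.1]{Ch20}. We prove it here because our normalization is different.

\begin{proposition}\label{p:identify}
If $\pi_\chi$ is cuspidal, then $\theta_\varphi(\chi)\in\pi_\chi^B$.
\end{proposition}

\begin{proof}
Write $f=\theta_\varphi(\chi)$. We first show that $f$ is cuspidal when $B=M_2(F)$. The diagonal idempotents give an $E$-stable polarization $\bV=\bX\oplus\bY$. The splitting over $\SL_2(\bA)$ is unique, so it is given by Weil's formulas. Thus, for $h\in\bA_E^1$ and $y\in\bA$,
\[
\omega\left(h,\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)\right)\varphi(x)=\nu(h)\,\psi(yq(x))\,\varphi(h^{-1}x).
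\]
Here $q$ is a nonzero multiple of the norm form on $\bX\cong E$, and $\nu$ is a character of $[E^1]$ that is trivial at the finite split places. Lemma \ref{l:rigid}, applied to $t\mapsto\nu(t/\bar t)$, gives $\nu=1$. Since $q$ is anisotropic, the constant term of $f$ at the identity is $\varphi(0)\int_{[E^1]}\chi(h)\,dh=0$. By \eqref{e:equiv} the constant term vanishes on $B_\bA^+$. It then vanishes on $B_\bA^0$ by invariance under rational diagonal matrices, and it vanishes elsewhere by definition. So for every $B$ the form $f$ lies in the discrete spectrum.

Next we compute Hecke eigenvalues at the split places. There $B_v=\End(\bV_v^+)$ and $\chi_v=(\chi_+,\chi_-)$, and $((t_+,t_-),g)$ acts on $\bV_v^+$ by $t_-^{-1}g$. For almost all such $v$, the character $\chi_v$ is unramified and the component of $\varphi$ in $\cS(\bV_v^+)$ is the characteristic function $\ONE_\Lambda$ of a lattice. Then $f$ is $\GL(\Lambda)$-invariant. Let $\varpi$ be a uniformizer and $q_v$ the residue cardinality. Choose elements $g_j$ of determinant $\varpi$ so that the $g_j\Lambda$ are the $q_v+1$ sublattices of index $q_v$. With $h=(\varpi,\varpi^{-1})\in E_v^1$, we have
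\[
\sum_j\omega((\varpi,1),g_j)\ONE_\Lambda=q_v^{1/2}(\ONE_\Lambda+q_v\ONE_{\varpi\Lambda})=q_v^{1/2}(\ONE_\Lambda+\omega(h,1)\ONE_\Lambda).
\]
By \eqref{e:equiv},
\[
\sum_jg_j\cdot f=q_v^{1/2}\chi_+(\varpi)(1+\chi(h)^{-1})f=q_v^{1/2}(\chi_+(\varpi)+\chi_-(\varpi))f.
\]

Any irreducible summand onto which $f$ projects nontrivially therefore has the Satake parameters of $\pi_\chi$ at almost all split places. It is not one-dimensional, so it is the transfer of a cuspidal representation $\pi'$ of $\GL_2(\bA)$. The Satake parameters of $\pi'$ are bounded by $q_v^{1/4}$ \cite{GJ78}. At an unramified inert place those of $\pi_\chi$ have the form $\pm\beta$ with $|\beta|=1$. Hence, for a large finite set $S$,
\[
L^S(\pi'\times\pi_\chi^\vee,s)/L^S(\pi_\chi\times\pi_\chi^\vee,s)
\]
is a product over inert places of factors $1+O(q_v^{1/2-2\mathrm{Re}\,s})$. It is holomorphic and nonzero at $s=1$. So the numerator has a pole there, and $\pi'\cong\pi_\chi$ by \cite{JS81}. Multiplicity one completes the proof.
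\end{proof}

\begin{proposition}\label{p:span}
Suppose that $\pi_\chi$ is cuspidal, and let $\cA$ be the span of the forms $\theta_\varphi(\chi)$ for all $\psi$ and $\varphi$. If $\cA\neq0$, then $\pi_\chi^B=\cA+s\cdot\cA$ for every $s\in B_\bA^\times\smallsetminus B_\bA^0$.
\end{proposition}

\begin{proof}
By \eqref{e:equiv}, $\cA$ is stable under $B_\bA^+$. Let $\gamma\in B^\times$ have reduced norm $d$. Composing with the rational automorphism $(x,z)\mapsto(\gamma^{-1}x,z/d)$ of the Heisenberg group turns $\cS_\psi$ into a model of $\cS_{\psi'}$, where $\psi'(z)=\psi(z/d)$. The functional $\Theta$ remains invariant. In this model $(t,g)\mapsto\omega(t,\gamma^{-1}g\gamma)$ is an automorphic splitting of $\iota$. It equals $m\circ\iota$ at the split places, because $\gamma$ preserves $\bV_v^\pm$. By Proposition \ref{p:canonical} it is the canonical splitting for $\psi'$. Hence
\[
(\gamma\cdot\theta_\varphi(\chi))(g)=\theta_\varphi(\chi)(\gamma^{-1}g\gamma)
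\]
is a theta lift for $\psi'$. Thus $\cA$ is stable under $B_\bA^0$, and $\cA'=\cA+s\cdot\cA$ is stable under $B_\bA^\times$. By irreducibility, $\cA'$ is $L^2$-dense in $\pi_\chi^B$.

The group $B^1_\infty$ acts on Schwartz functions smoothly and with moderate growth. So $\cA'$ is stable under the isotypic projections for a maximal compact subgroup of $B_\infty^1$, and under convolution with Schwartz functions on $B_\infty^1$. By density and admissibility, the first property shows that $\cA'$ contains all vectors that are finite under that compact subgroup. By the Casselman--Wallach theorem \cite{BK14}, convolutions of these vectors with Schwartz functions span all smooth vectors.
\end{proof}

\subsection{The period identity}
Let $D_1,D_2$ be as in \eqref{e:adjacent}. Let $f_k=\theta_\varphi(\chi_k)$ be the lift to $B_{k,\bA}^\times$ formed with $\omega_k$. Put $e=1$ if $E_1\cong E_2$, and $e=2$ otherwise.

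\begin{theorem}\label{t:main}
For all $\delta$, $\psi$ and $\varphi$, we have $f_k\in\pi_{\chi_k}^{B_k}$ and
\begin{equation}\label{e:main}
\sP(f_1,\chi_2\alpha_2)=e^{-1}Z(\varphi,\mu)=\sP(f_2,\chi_1\alpha_1).
\end{equation}
Parts (b) and (c) of the Main Theorem also hold.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{p:identify}. Put $\Omega=\chi_2\alpha_2$. The function $f_1\Omega$ on $[E_2^\times]$ is supported on the kernel of $\eta_1\circ\Nm_{E_2/F}$. By class field theory this kernel has index $e$, and it is the image of the homomorphism
\[
[K^1]\cong K^\times\bA_{K_0}^\times\backslash\bA_K^\times\xrightarrow{\ N_2\ }[E_2^\times],
\]
where $x\in\bA_K^\times$ corresponds to $x/\bar x\in[K^1]$. Therefore
\[
e\,\sP(f_1,\Omega)=\int f_1(N_2x)\Omega(N_2x)\,dx=\int\!\!\int_{[E_1^1]}\Theta(\omega_1(hN_1x,N_2x)\varphi)\,\chi_1(h)\mu(x)\,dh\,dx,
\]
with $x$ running over $K^\times\bA_{K_0}^\times\backslash\bA_K^\times$.

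Write $h=y/\bar y$ with $y\in\bA_{E_1}^\times$, and put $z=y\bar y$. Then $(N_1y,N_2y)=(hz,z)$ and $\eta_1(z)=1$. So $\omega_1(N_1y,N_2y)=\omega_1(h,1)$, and $\mu(y)=\chi_1(h)$ by \eqref{e:ccc}. Applying Proposition \ref{p:compat} to $yx$ shows that the integrand is
\[
\Theta(\omega_\mu(h\cdot x/\bar x)\varphi).
\]
Its integral over $x$ is $Z(\varphi,\mu)$, whatever $h$ is. This proves the first equality in \eqref{e:main}. The second follows in the same way from the second expression in \eqref{e:mu} and the second equality of Proposition \ref{p:compat}.

Part (b) follows from \eqref{e:main} and Theorem \ref{t:yang}, since $L(D_1,s)=L(\mu,s)$. For (c), some lift $f_1$ is nonzero, so Proposition \ref{p:span} applies. If $e=2$, we can choose $s$ in $\bA_{E_2}^\times$. If $e=1$, then $\bA_{E_2}^\times\subset B_{1,\bA}^0$, and every form in $s\cdot\cA$ vanishes on that group. The same argument applies to $f_2$.
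\end{proof}

\section{Period data with the same $L$-function}\label{s:complete}

In this section, two $L$-functions are \emph{the same} if their Euler factors agree at almost all places of $F$.

\begin{theorem}\label{t:complete}
Two period data with the same $L$-function are equivalent, or adjacent, or both adjacent to a third datum. At most ten equivalence classes have a given $L$-function.
\end{theorem}

\subsection{Non-dihedral representations}

\begin{proposition}\label{p:nondihedral}
Suppose that $(\pi,E,\Omega)$ and $(\pi',E',\Omega')$ have the same $L$-function and that $\pi$ is not dihedral. Then they are equivalent.
\end{proposition}

\begin{proof}
Taking exterior squares of the Satake parameters shows that the isobaric representations
\[
(\Ad\pi\otimes\eta_E)\boxplus\pi_{\Omega/\Omega^c}\boxplus1\qquad\text{and}\qquad(\Ad\pi'\otimes\eta_{E'})\boxplus\pi_{\Omega'/\Omega'^c}\boxplus1
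\]
agree almost everywhere. The adjoint lift $\Ad\pi$ is cuspidal \cite{GJ78}. Uniqueness of isobaric decompositions \cite{JS81} gives $\Ad\pi\otimes\eta_E\cong\Ad\pi'\otimes\eta_{E'}$. Comparing central characters gives $E\cong E'$, and hence $\Ad\pi\cong\Ad\pi'$. By \cite[Theorem 4.1.2]{Ra00}, cuspidal representations with the same adjoint lift are twists of each other. So we may assume $E'=E$ and $\pi'=\pi$.

The base change $\pi_E$ is cuspidal, and the equality of Satake parameters gives
\[
(\pi_E\otimes\Omega)\boxplus(\pi_E\otimes\Omega^c)\cong(\pi_E\otimes\Omega')\boxplus(\pi_E\otimes\Omega'^c).
\]
After conjugating $\Omega$ if necessary, $\pi_E\otimes\Omega\cong\pi_E\otimes\Omega'$. The representations $\Ad\pi$ and $\Ad\pi\otimes\eta_E$ have different central characters, so $\Ad\pi_E=(\Ad\pi)_E$ is cuspidal \cite[Chapter 3, Theorem 4.2]{AC89}. Hence $\pi_E$ has no nontrivial self-twist, and $\Omega=\Omega'$.
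\end{proof}

\subsection{Dihedral data as planes}
Give $\CC^2\otimes\CC^2$ its standard Hermitian form. Give it also the symplectic form that is the tensor product of the determinant on the first factor and the standard symmetric form on the second. Let $G$ be the compact symplectic group preserving both. Let $V$ be the real space of traceless operators that are self-adjoint for both forms. If $s_1,s_2,s_3$ are the Pauli matrices, with $s_2$ the antisymmetric one, then $V$ has the orthonormal basis of anticommuting involutions
\[
1\otimes s_1,\quad1\otimes s_3,\quad s_1\otimes s_2,\quad s_2\otimes s_2,\quad s_3\otimes s_2.
\]
Conjugation gives the usual double cover $G\to\SO(V)$. Let $P_0$ be the plane spanned by the first two vectors, and put
\[
H=\{g\otimes o:g\in\SU(2),\ o\in\mathrm O(2)\}.
\]
The element $g\otimes o$ preserves $P_0$, has determinant $\det o$ there, and acts on $P_0^\perp$ by $\det(o)\Ad(g)$. The group $H$ contains $-1$ and maps onto $\mathrm S(\mathrm O(2)\times\mathrm O(3))$, so it is the full stabilizer of $P_0$.

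Let $D=(\pi,E,\Omega)$ be a datum with $\pi$ dihedral, and let $\rho_\pi\colon W_F\to\mathrm U(2)$ be a parameter of $\pi$. Realize $\rho_\Omega=\Ind\Omega$ unitarily on $\CC^2$, so that $W_E$ acts on the two isotropic lines by $\Omega$ and $\Omega^c$ and the rest of $W_F$ exchanges these lines. Then $\rho_\Omega$ has values in $\CC^1\cdot\mathrm O(2)$, with similitude character $\Omega|_{\bA^\times}$. The central character condition says exactly that $\rho_\pi\otimes\rho_\Omega$ has values in $H$.

Now fix a continuous homomorphism $\rho\colon W_F\to G$, and regard $V$ as a representation of $W_F$. By a \emph{plane} we mean a two-dimensional subrepresentation of $V$. We say that a plane $P$ \emph{represents} $D$ if some element of $G$ carries $P$ to $P_0$ and conjugates $\rho$ to a product $\rho_\pi\otimes\rho_\Omega$ as above. In that case
\begin{equation}\label{e:plane}
\eta_E=\det P,\qquad\Ad\rho_\pi\cong P^\perp\otimes\det P.
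\end{equation}

\begin{lemma}\label{l:planes}\mbox{}
\begin{enumerate}
\item Every dihedral datum with the same $L$-function as $\rho$ is represented by a plane.
\item Isomorphic planes represent the same data. Two data represented by one plane are equivalent.
\item If $\det P\neq1$ and $P^\perp\otimes\det P$ is a sum of three nontrivial quadratic characters, then $P$ represents a datum.
\item Data represented by orthogonal planes are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Unitary representations of $W_F$ are determined by almost all of their Euler factors, so $\rho\cong\rho_\pi\otimes\rho_\Omega$. Two homomorphisms to a compact symplectic group that are isomorphic as representations are conjugate in that group. Transport $P_0$ by the conjugating element.

(b) Let $C$ be the identity component of the centralizer of $W_F$ in $\SO(V)$. It is a product of special orthogonal, unitary and compact symplectic groups, one for each multiplicity space. These groups are transitive on Grassmannians, so $C$ is transitive on the planes of a given isomorphism type. Let $\widetilde C$ be the identity component of the preimage of $C$ in $G$. It maps onto $C$. Its commutators with $\rho(W_F)$ lie in $\{\pm1\}$, so they are trivial by connectedness. Thus isomorphic planes are conjugate under the centralizer of $\rho$, which gives the first claim.

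If $P$ represents both $D$ and $D'$, the two conjugating elements differ by an element of $H$. After changing the matrix realizations, we may assume $\rho_\pi\otimes\rho_\Omega=\rho_{\pi'}\otimes\rho_{\Omega'}$. Then $\rho_{\pi'}=\nu\rho_\pi$ and $\rho_{\Omega'}=\nu^{-1}\rho_\Omega$ for a character $\nu$. The action on the isotropic lines determines $E$ and $\{\Omega,\Omega^c\}$, so $D$ and $D'$ are equivalent.

(c) We may assume $P=P_0$, so that $\rho$ has values in $H$. Projection to the first factor gives a projective representation whose image is a Klein four-group. By Tate's theorem it has a lift $r\colon W_F\to\mathrm U(2)$. As in Lemma \ref{l:link}, $r$ is irreducible and induced, so $r=\rho_\pi$ for a dihedral $\pi$. Now $\rho=r\otimes r'$ for a unique homomorphism $r'\colon W_F\to\CC^1\cdot\mathrm O(2)$. Since $\det P\neq1$, the image of $r'$ exchanges the isotropic lines. Hence $r'=\rho_\Omega$ for a character $\Omega$ of a quadratic field.

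(d) Let $P_1\perp P_2$ be the planes, and define $E_k$ by $\eta_k=\det P_k$. Let $I_k$ be the product, as operators on $\CC^2\otimes\CC^2$, of the two vectors of an orthonormal basis of $P_k$. Then
\begin{equation}\label{e:I}
I_k^2=-1,\qquad I_1I_2=I_2I_1,\qquad\rho(w)I_k\rho(w)^{-1}=\eta_k(w)I_k.
\end{equation}
Use the tensor decomposition in which $P_2=P_0$. There $I_2=\pm1\otimes s_1s_3$, and the eigenlines of $s_1s_3$ are the isotropic lines. Since $P_1\subset P_0^\perp$, we have $I_1=A\otimes1$ with $A$ traceless and $A^2=-1$. By \eqref{e:I}, the first tensor factor is induced from the character $\chi_1$ by which $W_{E_1}$ acts on the $i$-eigenline of $A$. Let $\Omega_2$ be the character by which $W_{E_2}$ acts on the line in the second factor where $I_2=i$. Up to equivalence, $P_2$ represents $(\pi_{\chi_1},E_2,\Omega_2)$. The group $W_{E_1}\cap W_{E_2}$ acts on the joint eigenlines $(I_1,I_2)=(i,i)$ and $(i,-i)$ by $\chi_1\Omega_2$ and $\chi_1\Omega_2^c$.

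Now use the decomposition attached to $P_1$, with the same operators $I_k$. It shows that $P_1$ represents a datum $(\pi_{\chi_2},E_1,\Omega_1)$, and that the characters of the same two lines are $\Omega_1\chi_2$ and $\Omega_1\chi_2^c$. So the characters $\alpha_k=\Omega_k/\chi_k$ satisfy
\[
\alpha_1=\alpha_2=\alpha_2^c\quad\text{on }W_{E_1}\cap W_{E_2}.
\]
Whether or not $K$ is a field, this is the first equation of \eqref{e:link}. The second follows by comparing the two central character conditions. Thus the data have the form \eqref{e:adjacent}.
\end{proof}

\subsection{Proof of Theorem \ref{t:complete}}
By Proposition \ref{p:nondihedral}, we may assume that all data with the given $L$-function are dihedral. Take $\rho=\rho_\pi\otimes\rho_\Omega$ for one of them. By Lemma \ref{l:planes}(a) and (b), the number of equivalence classes is at most the number of isomorphism classes of planes. If a decomposition of $V$ into irreducibles has $n_j$ summands of dimension $j$, this number is at most $\binom{n_1}2+n_2$. Since $n_1+2n_2\leq5$, it is at most $10$.

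Let $P$ and $P'$ represent inequivalent data $D$ and $D'$. Then $P\not\cong P'$. If they have no common irreducible constituent, they are orthogonal, and $D,D'$ are adjacent by Lemma \ref{l:planes}(d). Otherwise
\[
P\cong\lambda_1\oplus\lambda_2,\qquad P'\cong\lambda_1\oplus\lambda_3
\]
for characters $\lambda_j$ of order at most $2$. These characters are distinct, because $P\not\cong P'$ and both determinants are nontrivial. By Lemma \ref{l:planes}(b) we may assume that $P$ and $P'$ share a line. Then $Q=(P+P')^\perp$ is a plane orthogonal to both, and $\det Q=\lambda_1\lambda_2\lambda_3$.

The character $\lambda_1\lambda_2\lambda_3$ occurs in $P^\perp\otimes\det P$. By \eqref{e:plane} this is the adjoint of an irreducible representation, so $\det Q\neq1$. Moreover
\[
Q^\perp\otimes\det Q\cong\lambda_2\lambda_3\oplus\lambda_1\lambda_3\oplus\lambda_1\lambda_2
\]
is a sum of nontrivial characters. By Lemma \ref{l:planes}(c) and (d), $Q$ represents a datum adjacent to both $D$ and $D'$.\qed

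\begin{remark}
When the central value is nonzero, the two identities in a chain can be composed. Choose both seesaws as in part (b) of the Main Theorem. By Tunnell--Saito and Skolem--Noether, they give the same quaternion algebra and torus for the middle datum. By part (c), a form produced there by the first seesaw is a finite combination of torus translates of lifts from the second, up to a form vanishing on the torus. We do not give a closed formula for this combination.
\end{remark}

\section{Two examples}\label{s:ex}

\subsection{Ten periods with one $L$-function}
We use the following case of a theorem of Friedberg and Hoffstein \cite[Theorem B]{FH95}. Let $\Pi$ be a cuspidal representation of $\PGL_2$ over a number field, and let $\beta_0$ be a quadratic character with $\epsilon(\Pi\otimes\beta_0,\frac12)=1$. Given a finite set of places, there are infinitely many quadratic characters $\beta$ that agree with $\beta_0$ at those places and satisfy $L(\Pi\otimes\beta,\frac12)\neq0$.

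\begin{theorem}\label{t:ten}
Over any number field $F$, there are infinitely many $L$-functions, nonzero at $\frac12$, that belong to exactly ten classes of period data. The ten quadratic fields are distinct, and the adjacency graph is the Petersen graph.
\end{theorem}

\begin{proof}
Choose a Galois extension of $F$ whose group is the quaternion group of order $8$. Its two-dimensional irreducible representation is $\rho_\pi$ for a dihedral $\pi$ with trivial central character. We have $\Ad\rho_\pi=\kappa_1\oplus\kappa_2\oplus\kappa_3$, where the $\kappa_j$ are distinct nontrivial quadratic characters with product $1$. Let $S$ consist of the infinite places and the places where $\pi$ ramifies. Choose a quadratic extension $M/F$ that is split at $S$ and ramified at some other place. Then $\eta_M\notin\langle\kappa_1,\kappa_2\rangle$, and $\pi_M$ is cuspidal.

If $\Pi_v$ is an unramified representation of $\PGL_2$ and $\beta_v$ is quadratic, then $\epsilon(\Pi_v\otimes\beta_v,\frac12)=\beta_v(-1)$. So a quadratic twist that is trivial at the infinite and ramified places of $\Pi$ does not change its root number. In particular,
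\[
\epsilon(\pi_M,\tfrac12)=\epsilon(\pi,\tfrac12)\,\epsilon(\pi\otimes\eta_M,\tfrac12)=1.
\]
Choose $v_0\notin S$ at which $\kappa_1,\kappa_2,\eta_M$ are all trivial. Choose a quadratic character $\beta_0$ of $M$ that is trivial above $S$ and at exactly one of the two places above $v_0$. Then $\epsilon(\pi_M\otimes\beta_0,\frac12)=1$. Hence there are infinitely many $\beta$ with the same local behavior and $L(\pi_M\otimes\beta,\frac12)\neq0$.

For such a $\beta$, the character $\nu=\beta|_{\bA^\times}$ is nontrivial at $v_0$. So $\kappa_1,\kappa_2,\eta_M,\nu$ are independent. Realize $\Ind\beta$ by signed permutation matrices; its determinant is $\eta_M\nu$. Then $\rho=\rho_\pi\otimes\Ind\beta$ has values in $H$, its $L$-function is $L(\pi_M\otimes\beta,s)$, and
\[
V\cong\eta_M\oplus\nu\oplus\kappa_1\eta_M\nu\oplus\kappa_2\eta_M\nu\oplus\kappa_3\eta_M\nu.
\]
Call these characters $\lambda_1,\dots,\lambda_5$. They generate a group of order $16$, so the only relation among them is that their product is $1$. By Lemma \ref{l:planes}(c), each of the ten planes $\lambda_i\oplus\lambda_j$ represents a datum $D_{ij}$. Its field has character $\lambda_i\lambda_j$, so the ten fields are distinct. By Theorem \ref{t:complete} there are no other classes.

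Disjoint pairs of indices give adjacent data, by Lemma \ref{l:planes}(d). Conversely, if $D_{12}$ is adjacent to $D_{ij}$, then the representation in $D_{12}$ is induced from the field of $D_{ij}$. So $\lambda_i\lambda_j$ occurs in its adjoint, which by \eqref{e:plane} is $\lambda_4\lambda_5\oplus\lambda_3\lambda_5\oplus\lambda_3\lambda_4$. Thus $\{i,j\}$ is disjoint from $\{1,2\}$. By symmetry, adjacency is disjointness of pairs in a five-element set, and this is the Petersen graph. Finally, the ramification of $\rho$ is unbounded as $\beta$ varies, so infinitely many $L$-functions occur.
\end{proof}

\subsection{Closed geodesics and CM points}
Let $F=\QQ$ and $E_2=\QQ(\sqrt{-7})$. Let $\chi_{\rm can}$ be the unitary Hecke character of the elliptic curve $A=X_0(49)$; it restricts to $\eta_2$. Let $E_1=\QQ(\sqrt p)$, where $p\equiv1\pmod4$ is a prime inert in $E_2$. Choose $\alpha_1,\alpha_2$ as in Lemma \ref{l:link}, and take $\chi_1=\alpha_1^{-1}$ and $\chi_2=\chi_{\rm can}$. Then \eqref{e:ccc} holds, and $D_2=(\pi_{\chi_{\rm can}},E_1,1)$. The representation $\pi_{\chi_1}\cong\pi_{\alpha_2^{-1}}$ is induced from a finite order character of an imaginary quadratic field, so it belongs to a newform of weight one.

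\begin{corollary}
Let $B$ be the quaternion algebra over $\QQ$ ramified exactly at $7$ and $p$. There are theta lifts $f_1\in\pi_{\chi_1}^B$ and $f_2\in\pi_{\chi_{\rm can}}$ of one Schwartz function such that
\[
0\neq\int_{[\QQ(\sqrt{-7})^\times]}f_1(t)\,(\chi_{\rm can}\alpha_2)(t)\,dt=\int_{[\QQ(\sqrt p)^\times]}f_2(t)\,dt.
\]
\end{corollary}

\begin{proof}
The central value is $L(A,1)L(A^{(p)},1)$, where $A^{(p)}$ is the quadratic twist. It is nonzero by \cite[Theorem 1.2]{CLTZ15}. Choose $\delta,\psi,\varphi$ as in part (b) of the Main Theorem. The algebra $B_2$ is split at infinity because it contains $E_1$. It is split at every prime other than $7$ because $\pi_{\chi_{\rm can}}^{B_2}\neq0$. Hence $B_2=M_2(\QQ)$. By Proposition \ref{p:pair}(a), $B_1=(p,-7)_\QQ$, which ramifies exactly at $7$ and $p$.
\end{proof}

\end{document}
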